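\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\X}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\bfk}{\mathbf k}
\newcommand{\co}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sP}{\mathscr P}
\newcommand{\one}{\mathbf 1}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\vect}{\mathrm{vec}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
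\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Hall numbers for tubular weighted projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 16G20, 14H60, 11F70}
\keywords{Hall polynomial; Hall algebra; weighted projective line; elliptic Hall algebra; local system}

\begin{abstract}
We determine the whole Hall algebra of a tubular weighted projective line over a finite field, and with it all Hall numbers. The algebra is the tensor product of a factor with generic structure constants and infinitely many elliptic Hall algebras, indexed by Frobenius orbits of certain $\ell$-adic local systems. It follows that Hall polynomials exist for all triples of sheaves whose non-rigid parts involve at most two slopes. In general, Hall numbers are sums of products of Frobenius traces. We deduce that a weighted projective line has Hall polynomials for all sheaves only if it is domestic.
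\end{abstract}

\maketitle

\section{Introduction}

The structure constants of a Hall algebra are the Hall numbers
\[F^L_{MN}=|\{N'\subseteq L\mid N'\cong N,\ L/N'\cong M\}|.\]
For finite modules over a discrete valuation ring they are polynomials in the size of the residue field; see \cite{Mac}. Such Hall polynomials also exist for representation-directed algebras \cite{Ri1}, for cyclic quivers \cite{Ri2,Guo} and for tame quivers \cite{Hu2,DR}. They turn a family of Hall algebras into one algebra with a parameter, which is how quantum groups arise from the work of Ringel and Green \cite{Gr}.

The weighted projective lines of Geigle and Lenzing \cite{GL1} are domestic, tubular or wild. Deng and Ruan \cite{DR} proved that Hall polynomials exist in the domestic case. Recently, Chen, Deng and Ruan \cite{CDR} found explicit Hall polynomials for line bundles, extension bundles and torsion sheaves on any line with three weights, which recover formulas of Sz\'ant\'o and Sz\"oll\H{o}si \cite{SS}. Their polynomials do not depend on the representation type. This raises two questions. Do Hall polynomials exist beyond the domestic case? If they do not, what are the Hall numbers?

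In the tubular case the sheaves are classified \cite{LM1}, and the composition subalgebra is described by Schiffmann \cite{Sc2} and Burban--Schiffmann \cite{BS2}. That subalgebra does not separate the homogeneous tubes, so it does not give the individual Hall numbers. For the type $(2,2,2,2)$, Kontsevich \cite{Ko} wrote down the Hecke operators on rank two bundles; see also \cite{uB}. His matrices depend on the positions of the points involved.

In this paper we answer the first question for all weighted projective lines, and the second for all tubular ones. Let $\X$ be tubular over $\mathbb F_q$, with weights $p_1\le\dots\le p_t=p$. Let $\sP$ be the set of irreducible $\ell$-adic local systems of rank $p$ on the complement of the exceptional points, over $\overline{\mathbb F}_q$, whose monodromy at the $i$-th point is unipotent with all Jordan blocks of size $p_i$. Our main result, Theorem \ref{main}, is an explicit isomorphism of algebras
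\[\cH(\X)\cong\cU\otimes\bigotimes_o\cE(\xi_o).\]
Here $o$ runs over the finite Frobenius orbits in $\sP$, and $\cE(\xi_o)$ is the positive half of an elliptic Hall algebra. Its parameter $\xi_o$ is a Frobenius eigenvalue on the two-dimensional space $H^1(j_*\End\sigma)$, $\sigma\in o$. The structure constants of $\cU$ are rational functions of $\sqrt q$ which depend only on the weights.

This gives a formula for every Hall number of $\X$, and it gives Hall polynomials whenever the non-rigid parts of $L,M,N$ involve at most two slopes (Theorem \ref{hall}). For three slopes the first case is as follows. Let $S_x,A_y,B_z$ be the stable sheaves of slopes $\infty,0,1$ attached to ordinary rational points $x,y,z$. Then
\[F^{B_z}_{S_xA_y}=R(q)+q^{(p-1)/2}\sum_{\sigma\in\sP^{\Fr}}\frac{a_\sigma(x)\,a_\sigma(y)\,\overline{a_\sigma(z)}}{|1-\xi_\sigma|^2},\]
where $R$ is a rational function and $a_\sigma$ is the trace of Frobenius. The left side counts the zeros, outside a base locus, of a form of degree $p$ in $p$ variables. For $p=2$ this is Kontsevich's quadratic equation. The three tubular triangle singularities give a cubic, a quartic and a sextic. Finally, we show that on a non-domestic line no finite set of polynomials gives the Hall numbers of a certain four-parameter family (Theorem \ref{non}). This is all that we prove in the wild case.

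The model for our main theorem is Fratila's description \cite{Fr} of the whole Hall algebra of an elliptic curve, which builds on \cite{BS1}. From \cite{BS1} we take the idea of moving Hecke relations by autoequivalences. For an elliptic curve the factors are indexed by characters, and their parameters come from the curve. Here they are indexed by local systems with infinite monodromy, and each has its own parameter. The space $H^1(j_*\End\sigma)$ already appears in \cite{Ko} for $p=2$. We use Kapranov's automorphic view of Hall algebras \cite{Ka} and Lafforgue's theorem \cite{La}.

Section 2 contains the background and two preparatory calculations. Section 3 treats the factor $\cU$, and Section 4 proves the main theorem. Section 5 draws the consequences for Hall numbers and Hall polynomials.

\section{Preliminaries and preparatory lemmas}

In this section we recall tubular lines, their Hall algebras and the Hall algebras of tubes, and we define the elliptic Hall algebra.

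\subsection{Tubular weighted projective lines}
Let $\bfk=\mathbb F_q$ and $v=\sqrt q$. Let $\X$ have exceptional points $\lambda_1,\dots,\lambda_t\in\PP^1(\bfk)$ with weights $2\le p_1\le\dots\le p_t=p$. We write $e_x$ for the weight of a closed point $x$, so that $e_x=1$ if $x$ is ordinary. Except in 5.3, the weight type is $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Thus $\sum_i(1-1/p_i)=2$.

The following facts are in \cite{GL1,LM1,LM2}. The semistable sheaves of slope $\mu\in\Q\cup\{\infty\}$ form an abelian category $\cC_\mu$, where $\cC_\infty$ consists of the torsion sheaves. We have
\begin{equation}\label{van}
\Hom(\cC_\nu,\cC_\mu)=0=\Ext^1(\cC_\mu,\cC_\nu)\qquad(\mu<\nu).
\end{equation}
The radical of the symmetrized Euler form has a basis $\delta_0=\sum_{j=0}^{p-1}[\tau^j\co]$, $\delta_\infty=[\co(\vec c)]-[\co]$, with $\langle\delta_0,\delta_\infty\rangle=p$. We write $(r,d)=r\delta_0+d\delta_\infty$. This class has rank $rp$ and slope $d/r$. Let $\Z^2_+$ be the set of $(r,d)$ with $r>0$, or with $r=0<d$.

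Let $\Phi_\infty$ be the shift by $\vec x_t$, and let $\Phi_0$ be the tubular mutation along the $\tau$-orbit of $\co$. These autoequivalences of $D^b(\coh\X)$ preserve $\cC_\infty$ and $\cC_0$ respectively, and
\[\Phi_\infty(r,d)=(r,d+r),\qquad\Phi_0(r,d)=(r-d,d),\qquad\Phi_0\Phi_\infty\Phi_0\cong\Phi_\infty\Phi_0\Phi_\infty.\]
They are defined over $\bfk$. By the Noether--Deuring theorem, the braid relation holds for their action on isomorphism classes over $\bfk$, which is all we use.

The braid group acts on the categories $\cC_\mu[n]$ as it acts on the rational rays in the universal cover of $\mathbb R^2\setminus0$. So some element takes $\cC_\infty$ to $\cC_\mu[n]$, and it is unique up to a power of $\Phi_\infty$. We call this identification \emph{transport}. On $\cC_\infty$, the functor $\Phi_\infty$ only rotates the tube at $\lambda_t$. An element taking $\cC_\mu$ to $\cC_\infty$ takes $\cC_\nu$ to vector bundles if $\nu<\mu$, and to shifts $E[1]$ of vector bundles if $\nu>\mu$.

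\subsection{The Hall algebra}
Let $\cH=\cH(\X)$ have the $\mathbb C$-basis of isomorphism classes $[M]$, and put $a_M=|\mathrm{Aut}\,M|$. We use the normalization
\[[M][N]=\frac{v^{-\langle M,N\rangle}}{|\Ext^1(M,N)|}\sum_{\epsilon\in\Ext^1(M,N)}[E_\epsilon],\qquad
\Delta[L]=\sum v^{\langle M,N\rangle}F^L_{MN}[M]\otimes[N],\]
where $E_\epsilon$ is the middle term. The positive definite Hermitian form $([M],[N])=\delta_{MN}a_M$, linear in the first variable, satisfies $(ab,c)=(a\otimes b,\Delta c)$. In particular,
\begin{equation}\label{F}
([M][N],[L])=v^{\langle M,N\rangle}a_Ma_NF^L_{MN}.
\end{equation}
By Green's theorem \cite{Gr}, $\Delta$ is multiplicative when $(a\otimes b)(c\otimes d)=v^{(\beta,\gamma)}ac\otimes bd$ for $b,c$ of classes $\beta,\gamma$. The twist is trivial if one of these classes is radical. By \eqref{van}, multiplication in order of increasing slope is an isometric bijection
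\begin{equation}\label{pbw}
\textstyle\bigotimes_\mu\cH(\cC_\mu)\longrightarrow\cH.
\end{equation}

We identify a function $\varphi$ on sheaves with $\sum\varphi(M)[M]/a_M$. Let $\one_\alpha$, $\one^\vect_\alpha$ and $\one_\alpha^\sst$ be the characteristic functions of the sheaves, the vector bundles and the semistable sheaves of class $\alpha$. The linear form $\int[M]=1$ is the pairing with the constant function. For $a,b$ of classes $\alpha,\beta$ we have $\int ab=v^{-\langle\alpha,\beta\rangle}\int a\int b$. We write $a_\vect$ for the part of $a$ supported on vector bundles.

A combination of bundles of rank at least two is \emph{cuspidal} if it is orthogonal to all products of two nonzero bundles. It is then orthogonal to all products of two sheaves of positive rank.

The product extends to objects of the derived category \cite{To}:
\[[X][Y]=v^{\langle X,Y\rangle}\prod_{i\ge0}|\Hom(X,Y[-i])|^{(-1)^{i+1}}\sum_{\epsilon\in\Hom(X,Y[1])}[\mathrm{cone}(\epsilon)[-1]].\]
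This formula is invariant under autoequivalences.

\begin{lemma}\label{comm}
Let $g$ be a combination of vector bundles.
\begin{enumerate}
\item If $z\in\cH(\cC_\infty)$ is primitive of radical class, then $[z,g]=(zg)_\vect$.
\item Suppose that $g$ is cuspidal of radical class. Let $g'$ be a combination of bundles of the same rank and of radical class. Then
\[[g'[1],g]=\big(\mathrm{id}\otimes(-,\overline{g'})\big)\Delta g.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E$ be a bundle and $T\ne0$ a torsion sheaf. Green's theorem gives $(zg,[E][T])=(g\otimes z,[E]\otimes[T])=(gz,[E][T])$. Also $(gz)_\vect=0$.

(2) For bundles $A,B$ of radical classes, the product formula gives
\[\big[[A[1]],[B]\big]=v^{-\langle A,B\rangle}\sum_{0\ne\phi:A\to B}[\ker\phi[1]\oplus\operatorname{coker}\phi].\]
Sum over $B$ with the coefficients of $g$, and group the maps by their images. By cuspidality only images of full rank contribute, and then $\phi$ is injective. Finally, $\langle B/A,A\rangle=-\langle A,B\rangle$.
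\end{proof}

\subsection{Torsion sheaves}
Let $\cT_x$ be the tube at $x$. Let $\cK_x\subset\cH(\cT_x)$ be generated by the simple objects if $e_x>1$, and put $\cK_x=\mathbb C$ otherwise. By \cite{Mac,Sc1,Hu1},
\[\cH(\cT_x)=\cK_x\otimes\mathbb C[Z_{n,x}\mid n\ge1,\ \deg x\text{ divides }n],\]
where $Z_{n,x}$ is central and primitive of class $n\delta_\infty$. The primitive elements are spanned by the $Z_{n,x}$ and the simple objects. The form is the tensor product of its restrictions to the factors.

Let $\one_x$ be the constant function on $\cT_x$. By M\"obius inversion on subobjects, its inverse for the untwisted product is supported on the semisimple objects, with the nonzero value $\prod_j(-1)^{m_j}q_x^{m_j(m_j-1)/2}$ at $\bigoplus S_j^{m_j}$. Here $q_x=q^{\deg x}$. The semisimple objects generate $\cH(\cT_x)$ \cite{VV}, hence so do the components of $\one_x$. Therefore $\int Z_{n,x}\ne0$, and we normalize $\int Z_{n,x}=1$. Since $\int$ is multiplicative on the displayed tensor product,
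\begin{equation}\label{onex}
\one_x=\one_{\cK_x}\cdot\exp\sum_n\frac{Z_{n,x}}{(Z_{n,x},Z_{n,x})},
\end{equation}
where the components of $\one_{\cK_x}$ lie in $\cK_x$.

Locally at $x$, a bundle of rank $r$ is a periodic chain of lattices, of some type $(r_1,\dots,r_{e_x})$ with $r_j\geq0$ and $\sum r_j=r$. For a smooth representation $\pi$ of $\GL_r$ over the local field, let $\mathbf F(\pi)$ be the direct sum of its spaces of invariants under the parahoric subgroups of these types. The Hecke operators $g\mapsto(hg)_\vect$ make $\mathbf F(\pi)$ an $\cH(\cT_x)$-module. The functor $\mathbf F$ is exact, and by Green's theorem it takes normalized parabolic induction to the tensor product; see \cite{Ka,VV,DDF}.

\begin{lemma}\label{local}
\begin{enumerate}
\item If $\pi$ is a subquotient of the unramified principal series with parameters $y_1,\dots,y_r$, then $Z_{n,x}$ acts on $\mathbf F(\pi)$ by $(v^n-v^{-n})\sum_iy_i^{n/\deg x}$.
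\item $(Z_{n,x},Z_{n,x})=\dfrac n{\deg x}\,(q^{ne_x}-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $Z_{n,x}$ is primitive, we may assume $r=1$. For a line bundle $L$, the commutator $[Z_{n,x},[L]]$ is a multiple of $[L(n\vec c)]$. Applying $\int$ shows that the multiple is $v^n-v^{-n}$.

(2) We may assume $\deg x=1$. Put $e=e_x$, and let $\pi$ be the Steinberg representation of $\GL_e$. Only the type $(1,\dots,1)$ has invariants, so $\mathbf F(\pi)$ is a line. It affords a character $\chi$ of $\cH(\cT_x)$ which vanishes outside the radical classes. By (1), $|\chi(Z_{n,x})|=v^{ne}-v^{-ne}$.

A chain of type $(1,\dots,1)$ has just one nonzero semisimple quotient of radical class, namely its top. Passing to the kernel rotates the chain, which is a unitary operator, and the twist contributes $v^{-e}$. Hence $\chi$ takes the inverse of $\one_x$ to $1-bv^{-e}s$, where $|b|=1$ and $s$ records the class. By \eqref{onex},
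\[\chi(Z_{n,x})/(Z_{n,x},Z_{n,x})=b^nv^{-ne}/n.\]
Taking absolute values gives the claim.
\end{proof}

Let $\mathscr A\subset\Q(v)$ be the ring of functions with no pole at the square root of any prime power. We call a number \emph{universal} if it is the value of an element of $\mathscr A$ that depends only on the weight type and the discrete data at hand, and not on $\bfk$ or the $\lambda_i$. A combination with universal coefficients is also called universal.

Tubes have Hall polynomials, so their Hall algebras are defined over the principal ideal domain $\mathscr A$. The statements above hold at every maximal ideal of $\mathscr A$, with the same dimensions. By Nakayama's lemma, each object of $\cT_x$ is a universal polynomial in the exceptional simple objects and the $Z_{n,x}$. Likewise, the components of $\one_{\cK_x}$ are universal polynomials in the simple objects.

Now sum over all $x$ with $\deg x\mid n$. By Lemma \ref{local},
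\[\kappa_n:=\sum_x\frac1{(Z_{n,x},Z_{n,x})}=\frac1n\Big(\frac{q^n+1-t}{q^n-1}+\sum_i\frac1{q^{np_i}-1}\Big),\]
which is a unit of $\mathscr A$. Put $s_n=\kappa_n^{-1}\sum_xZ_{n,x}/(Z_{n,x},Z_{n,x})$. Its orthogonal complement in the span of the $Z_{n,x}$ is the kernel $V_{(0,n)}$ of $\int$, and
\begin{equation}\label{Z0}
Z_{n,x}-s_n\in V_{(0,n)},\qquad(s_n,s_n)=\kappa_n^{-1}.
\end{equation}
The same kernel occurs for tame quivers in \cite{He,DL}. Let $\cU_\infty$ be generated by the $\cK_x$ and the $s_n$. By \eqref{onex} it is also generated by the $\one_\alpha$ for torsion classes $\alpha$, and each set of generators is universal in terms of the other. By transport we obtain spaces $V_\gamma$ for $\gamma\in\Z^2_+$, and orthogonal tensor decompositions
\begin{equation}\label{Cmu}
\cH(\cC_\mu)=\cU_\mu\otimes\Sym V_\mu.
\end{equation}
Here $V_\mu$ is the sum of the $V_\gamma$ of slope $\mu$, and $\cU_\mu$ is generated by the $\one_\alpha^\sst$ of slope $\mu$. Note that $\Phi_\infty$ fixes every $Z_{n,x}$, so the transport of these elements is unambiguous.

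\subsection{The elliptic Hall algebra}
For $\xi\in\mathbb C$ with $|\xi|>1$, put
\[c_j=\tfrac1j\,|1-\xi^j|^2\,(1-|\xi|^{-2j})\qquad(j\ge1).\]
On the free algebra with generators $t_{1,d}$ $(d\in\Z)$ and $t_{0,j}$ $(j\ge1)$, define a multiplicative coproduct by letting $t_{0,j}$ be primitive and
\[\Delta t_{1,d}=t_{1,d}\otimes1+\sum_{j\ge0}\theta_j\otimes t_{1,d-j},\qquad\sum_j\theta_js^j=\exp\sum_jc_jt_{0,j}s^j.\]
There is a unique Hermitian form with $(1,1)=1$ and $(ab,c)=(a\otimes b,\Delta c)$, for which the generators are orthogonal, $(t_{1,d},t_{1,d})=c_1^{-1}$ and $(t_{0,j},t_{0,j})=c_j^{-1}$. Its values on monomials are Laurent polynomials in the $c_j$. Let $\cE(\xi)$ be the quotient by the radical of the form.

This is the positive half of the elliptic Hall algebra. If $\xi$ is a Frobenius eigenvalue of an elliptic curve, it is the spherical Hall algebra of that curve \cite{BS1}. We use only the definition.

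\section{The spherical part of the Hall algebra}

Let $\cU\subset\cH$ be generated by all $\one^\sst_\alpha$, and put $V=\bigoplus_\gamma V_\gamma$. This section shows that $\cU$ splits off from $\cH$ and has universal structure constants. For closely related results on $\cU$ itself, see \cite{BS2,Lin}.

By a \emph{monomial} we mean a product of elements $\one^\sst_\alpha$. The Harder--Narasimhan (HN) filtration writes $\one_\alpha$ as a sum of monomials times powers of $v$. Reineke's inversion \cite{Re} writes $\one^\sst_\alpha$ as a sum of terms $\pm v^N\one_{\beta_1}\cdots\one_{\beta_m}$, over the decompositions of $\alpha$ in which $\beta_j+\dots+\beta_m$ has larger slope than $\alpha$ for all $j>1$.

Subsheaves of given class in sheaves of given HN type have finitely many HN types, and so do the quotients, with bounds independent of $\bfk$. So these sums are locally finite, uniformly in $\bfk$. Moreover, $\Delta\one_\alpha=\sum v^{-\langle\beta,\gamma\rangle}\one_\beta\otimes\one_\gamma$. Green's theorem now gives:
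\begin{itemize}
\item[$(*)$] On pairs of sheaves of given HN types, the coproduct of a monomial agrees with a finite universal sum of tensor products of monomials.
\end{itemize}

\begin{proposition}\label{UV}
The algebra $\cU$ is orthogonal to $V$ and commutes with $V$.
\end{proposition}

\begin{proof}
Let $z=\sum z_E[E]\in V_\gamma$, where $\gamma$ has slope $\mu$. If $\mu=\infty$, orthogonality follows from \eqref{Cmu}. Let $\mu$ be finite, and let $M=\bigoplus M_\nu$, $M_\nu\in\cC_\nu$, have smaller rank than $\gamma$. By \eqref{van}, $|\Hom(E,M_\nu)|$ does not depend on $E$ if $\nu\ne\mu$. Group the maps $E\to M_\mu$ by their images. None is injective and $z$ is primitive in $\cH(\cC_\mu)$, so $\sum z_E|\Hom(E,M_\mu)|=\int z=0$. Thus $\sum z_E|\Hom(E,M)|=0$.

By induction over the finitely many possible images, the same sum with surjections in place of all maps vanishes. This says that $z$ is orthogonal to $[M]\one_\beta$ whenever $\beta$ has positive rank. That also holds for nonzero torsion classes $\beta$, since $z$ is supported on bundles. Reineke's inversion shows that $z$ is orthogonal to every monomial.

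For the commutation, first let $\mu=\infty$. Then $z$ is central in $\cH(\cC_\infty)$. Up to a power of $v$, the value of $(z\one^\vect_\alpha)_\vect$ at a bundle $B$ is
\[\sum_Ez_E\,|\{B\twoheadrightarrow E\}|=\sum_Ez_E\big(|\Hom(B,E)|-1\big)=(q^{\langle B,\gamma\rangle}-1)\textstyle\int z=0.\]
By Lemma \ref{comm}(1), the derivation $[z,-]$ kills $\one^\vect_\alpha$. Induction on the rank in the HN expansion shows that it kills every $\one_\alpha^\sst$.

By transport, $V_\mu$ commutes with $\cU_\nu$ whenever $\nu\le\mu$. If $\nu>\mu$, move both slopes to finite ones and dualize bundles. Duality reverses products and slopes, and it preserves the families of the $\cU_\nu$ and the $V_\mu$.
\end{proof}

\begin{proposition}\label{U}
\begin{enumerate}
\item The pairing of two monomials is universal.
\item $\cU$ is the ordered tensor product of the $\cU_\mu$, and it has a basis with universal structure constants and Gram matrices.
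\item $\cU$ is orthogonal to $\cH V$, and multiplication $\cU\otimes\bigotimes_\mu\Sym V_\mu\to\cH$ is an isometric bijection.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By $(*)$ and adjunction, it suffices to treat $(h,\one^\sst_\alpha)$ for a monomial $h$. We use induction on the rank of $\alpha$. Rank zero is covered by 2.3. By transport, $\int\one^\sst_\beta$ is universal for every $\beta$, and hence so is the integral of every monomial.

Splitting off the torsion subsheaf and inverting gives $\one^\vect_\alpha=\sum_\beta\one_{\alpha-\beta}m_\beta$, with universal $m_\beta\in\cU_\infty$. Bundles have no torsion subsheaves. So the part of $\Delta h$ with a torsion second factor is found by applying $\Delta$ to the torsion factors of $h$ only, and it is a finite universal sum. Thus $(h,\one^\vect_\alpha)$ is universal.

Finally, $\one^\vect_\alpha-\one^\sst_\alpha$ is a sum of monomials whose factors have smaller rank. Only finitely many of them meet the support of $h$, uniformly in $\bfk$. So $(*)$ and the induction hypothesis apply.

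(2), (3) Let $\cU^\circ$ be the ordered tensor product of the $\cU_\mu$. By \eqref{pbw}, \eqref{Cmu} and Proposition \ref{UV}, the map in (3) is an isometric bijection if $\cU$ is replaced by $\cU^\circ$. Hence the orthogonal complement of $\cU^\circ$ lies in $\cH V$. But $\cU\perp\cH V$, by $(*)$ and $\cU\perp V$. So $\cU=\cU^\circ$.

Choose an $\mathscr A$-basis of $\cU_\infty$, transport it, and take ordered products. The Gram matrices are positive definite for every $q$, hence invertible over $\mathscr A$. By (1), the structure constants are universal.
\end{proof}

\section{The cuspidal part of the Hall algebra}

In this section we diagonalize $V$ by means of local systems and prove the main theorem. We fix a prime $\ell\nmid q$ and an isomorphism $\overline\Q_\ell\cong\mathbb C$. The set $\sP$ is as in the introduction, and $j_*$ denotes extension across the exceptional points.

\subsection{Cuspidal elements and local systems}
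Vector bundles on $\X$ are parabolic bundles on $\PP^1$. A class is determined by its types at the $\lambda_i$ and its degree. It is radical exactly when all the types are balanced, that is, have equal entries. The cuspidal elements of a given class are the restrictions to a given degree of the cusp forms on $\GL_r$ of the corresponding parahoric level. They are orthogonal to constant functions.

We use Lafforgue's theorem in the following form \cite[VI.9, VI.10, VII.5]{La}. Up to twists by characters of the degree, cuspidal automorphic representations $\pi$ correspond to irreducible Weil sheaves. The correspondence is compatible with the local one at every place. If $\pi$ is unitary, its local components are tempered and the sheaf is pure of weight zero. The geometric constituents of the sheaf form a Frobenius orbit, of size $f$ say, and the twists fixing $\pi$ are the $\zeta^{\deg}$ with $\zeta^f=1$.

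A tempered component with Iwahori invariants is induced from unitary unramified twists of Steinberg representations. Their sizes $m_j$ are those of the Jordan blocks of the monodromy. By the Bruhat decomposition, the dimension of its invariants of type $(r_1,\dots,r_e)$ is the number of $0$--$1$ matrices with row sums $m_j$ and column sums $r_i$. Consequently:
\begin{itemize}
\item[$(**)$] If all $m_j=e$, then $\mathbf F(\pi)$ is a line of balanced type. Otherwise $\mathbf F(\pi)$ is zero or contains vectors of unbalanced type.
\end{itemize}

\begin{lemma}\label{count}
Every cuspidal element lies in $V$, and every element of $V_{(1,d)}$ is cuspidal. For each $n\ge1$, the map $\Fr^n$ has exactly $q^n$ fixed points on $\sP$.
\end{lemma}

\begin{proof}
By \eqref{pbw}, a cuspidal element of a given class lies in some $\cH(\cC_\mu)$, and it is primitive there. Its integral is zero, so it lies in $V$. By \eqref{Cmu}, all bundles of rank less than $p$ lie in $\cU$. So Proposition \ref{UV} shows that $V_{(1,d)}$ is cuspidal.

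Let $\pi$ contribute to $V_{(1,0)}$. There are no cuspidal elements of non-radical class, so by $(**)$ its Jordan blocks at $\lambda_i$ all have size $p_i$. At $\lambda_t$ there is a single block, so its sheaf is geometrically irreducible. Conversely, by $(**)$, each element of $\sP^{\Fr}$ contributes one dimension. Hence $|\sP^{\Fr}|=\dim V_{(1,0)}=q$. Now apply this over $\mathbb F_{q^n}$.
\end{proof}

\subsection{Hecke eigenvalues}
Let $o\subset\sP$ be a Frobenius orbit of size $f$, and let $\pi_o$ be a corresponding unitary representation of $\GL_{fp}$. By $(**)$, its vectors of our parahoric levels form a single line $\mathbb Cg$. The functor $\Phi_\infty$ acts on this line by a unitary scalar. We twist $\pi_o$ so that this scalar is $1$.

Since $g$ is an eigenvector for multiplication by $\zeta^{\deg}$, we have $g=\sum g_d$, where $d$ runs over one residue class modulo $f$, and
\[0\ne g_d\in V_{(f,d)},\qquad\Phi_\infty g_d=g_{d+f}.\]
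The Hecke operators and their adjoints preserve $\pi_o$. Therefore
\begin{equation}\label{Dg}
\Delta g_d=g_d\otimes1+\sum_{n\ge0,\ f\mid n}\Theta_n\otimes g_{d-n},
\end{equation}
where $\Theta_n\in\cH(\cC_\infty)$ has class $(0,n)$ and does not depend on $d$. By coassociativity, $\sum\Theta_ns^n=\exp\sum w^o_ns^n$ with primitive elements $w_n^o$. For primitive $z$ of class $(0,n)$, Lemma \ref{comm}(1) and \eqref{Dg} give
\begin{equation}\label{hecke}
[z,g_d]=(z,w_n^o)\,g_{d+n}.
\end{equation}
Taking $z=s_n$, Proposition \ref{UV} shows that $w_n^o\in V_{(0,n)}$.

Let $a_o(x,n)$ be the trace of $\Fr_x^{n/\deg x}$ on the local Weil--Deligne representation of $\pi_o$. At an ordinary point this is the usual trace of Frobenius. By Lemma \ref{local}(1),
\begin{equation}\label{eig}
(Z_{n,x},w^o_n)=(v^n-v^{-n})\,a_o(x,n).
\end{equation}

For $\sigma,\sigma'\in\sP$, the Grothendieck--Ogg--Shafarevich formula gives
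\[\chi\big(\PP^1,j_*\Hom(\sigma,\sigma')\big)=(2-t)p^2+\sum_ip^2/p_i=0.\]
So all cohomology vanishes if $\sigma\not\cong\sigma'$, while $H^1(j_*\End\sigma)$ has dimension two. By Poincar\'e duality and purity \cite{De}, the eigenvalues of $\Fr^f$ on this space, for $\sigma\in o$, are $\xi_o,\overline{\xi_o}$ with $|\xi_o|^2=q^f$. Let $c_j(o)$ be the numbers of 2.4 for $\xi=\xi_o$.

\begin{proposition}\label{basis}
The $w_n^o$, for the orbits $o$ whose size divides $n$, form an orthogonal basis of $V_{(0,n)}$. Moreover, $(w^o_{jf},w^o_{jf})=c_j(o)$.
\end{proposition}

\begin{proof}
By \eqref{eig} and Lemma \ref{local}(2),
\begin{equation}\label{orth}
(w^o_n,w^{o'}_n)=\frac{1-q^{-n}}n\sum_x\deg x\cdot\frac{q^n-1}{q^{ne_x}-1}\,\overline{a_o(x,n)}\,a_{o'}(x,n).
\end{equation}
At an exceptional point of weight $e$ we have $a_o(x,n)=b\,(v^{ne}-v^{-ne})/(v^n-v^{-n})$, where $b$ is the sum of the $n$-th powers of the parameters of the Steinberg factors. The summand is then $\bar bb'(1+q^{-n}+\dots+q^{-n(e-1)})$. By the Clebsch--Gordan rule, this is the trace of $\Fr^n$ on the inertia invariants of the sheaf of homomorphisms.

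The sum in \eqref{orth} is therefore the sum over $\PP^1(\mathbb F_{q^n})$ of the traces on $j_*\Hom$ of the two sheaves. By the trace formula it is $0$ for $o\ne o'$, and $f\,|1-\xi_o^j|^2$ for $o=o'$ and $n=jf$.

By Lemma \ref{count}, there are as many orbits of size dividing $n$ as closed points of $\mathbb A^1$ of degree dividing $n$. This number is $\dim V_{(0,n)}$.
\end{proof}

\subsection{The main theorem}
Put $u^o_{(0,jf)}=w^o_{jf}/c_j(o)$. Transport defines elements $u^o_\gamma\in V_\gamma$ for all $\gamma\in f\Z^2_+$. It also defines elements $u^o_{(-f,d)}$ for $f\mid d$, supported on shifts $E[1]$ of bundles. By Proposition \ref{basis}, the $u_\gamma^o$ with $\gamma\in\Z_+^2$ form an orthogonal basis of $V$.

\begin{proposition}\label{gen}
Let $o$ have size $f$.
\begin{enumerate}
\item The residue class of 4.2 is $f\Z$, and after rescaling $g$ we have $g_d=u^o_{(f,d)}$.
\item For $r\geq1$, the element $u^o_{(fr,fd)}$ is a combination of products of $r$ elements $g_{d'}$. The coefficients are Laurent polynomials in the $c_j(o)$ which do not depend on $o$.
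\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $f$. Suppose that $g_d\ne0$ with $f\nmid d$. Then $V_{(f,d)}$ is spanned by elements $u^{o'}_{(f,d)}$ with $|o'|<f$. By (2) for these orbits, they are orthogonal to the cuspidal element $g_d$. This is a contradiction, so the residue class is $f\Z$.

Apply $\Phi_0$ to \eqref{hecke}, with $d=0$ and $z=u^o_{(0,f)}$. By the uniqueness of transport, $\Phi_0$ fixes $g_0$. Writing $u^o_{(-f,f)}=z'[1]$, we get $[z'[1],g_0]=\Phi_0g_f$. By Lemma \ref{comm}(2) and \eqref{Dg}, the left side equals $(g_{-f},\overline{z'})\,w^o_f$. Thus $\Phi_0g_f$ is a nonzero multiple of $w^o_f$.

Rescale $g$ so that $\Phi_0g_f=u^o_{(0,f)}$. Then $g_f=u^o_{(f,f)}$, and applying $\Phi_\infty$ proves (1). We also obtain $(g_{-f},\overline{z'})=c_1(o)^{-1}$. Applying powers of $\Phi_\infty$ to this equality, and using Lemma \ref{comm}(2) again, we get
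\begin{equation}\label{rel}
\big[u^o_{(-f,-d)},\,u^o_{(f,d+n)}\big]=\Theta_n/c_1(o)\qquad(f\mid d,\ f\mid n,\ n>0).
\end{equation}

To prove (2), we use induction on $r$. Let $r\geq2$, and write $(r,d)=j\gamma$ with $\gamma$ primitive. Choose $a\in\Z^2$ with $\det(a,\gamma)=1$ whose first coordinate lies strictly between $0$ and $r$. Put $b=j\gamma-a$. Moving $\gamma$ to $(0,1)$, we see from \eqref{rel} that $c_1(o)[u^o_{fb},u^o_{fa}]$ is the coefficient of $s^j$ in
\[\exp\sum_ic_i(o)\,u^o_{if\gamma}\,s^i.\]
As $c_j(o)\ne0$, this expresses $u^o_{jf\gamma}$ through elements of smaller positive rank.
\end{proof}

Let $\cE_o\subset\cH$ be generated by the $u^o_{(f,d)}$ and the $u^o_{(0,n)}$. For a primitive vector $\gamma\in\Z^2_+$, let $Z^\gamma_{n,x}$ and $s_n^\gamma$ be the transports of $Z_{n,x}$ and $s_n$ to the slope of $\gamma$.

\begin{theorem}\label{main}
Let $\X$ be a tubular weighted projective line over $\mathbb F_q$. Multiplication is an isomorphism of algebras, and an isometry,
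\[\cU\otimes\bigotimes_o\cE_o\longrightarrow\cH(\X),\]
where $o$ runs over the finite Frobenius orbits in $\sP$. Moreover:
\begin{enumerate}
\item $\cU$ has a basis with universal structure constants.
\item $\cE_o\cong\cE(\xi_o)$. The products of elements $u^o_\gamma$ in order of slope form an orthogonal basis of $\cE_o$. Their squared norms and their structure constants are Laurent polynomials in the $c_j(o)$ which do not depend on $o$.
\item Every sheaf is a universal polynomial in the simple exceptional objects of the $\cC_\mu$, which lie in $\cU$, and in the elements
\begin{equation}\label{dict}
Z^\gamma_{n,x}=s_n^\gamma+(v^n-v^{-n})\sum_{|o|\,\mid\,n}a_o(x,n)\,u^o_{n\gamma},\qquad s_n^\gamma\in\cU.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{Dg} and Propositions \ref{basis} and \ref{gen}, the generators of $\cE_o$ have the coproducts and norms of 2.4. The form on $\cH$ is positive definite, so $\cE_o\cong\cE(\xi_o)$. By Proposition \ref{gen}, $\cE_o$ contains every $u^o_\gamma$ with $\gamma\in f\Z^2_+$.

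Let $o'\ne o$. By \eqref{hecke} and Proposition \ref{basis}, the element $u^{o'}_{(0,n)}$ commutes with the generators of $\cE_o$, hence with $\cE_o$. Given any $u^o_\gamma$ and $u^{o'}_{\gamma'}$, move the larger of the two slopes to $\infty$. This shows that they commute. They also commute with $\cU$, by Proposition \ref{UV}.

By Proposition \ref{U}(3), it follows that $\cH$ is the orthogonal tensor product of $\cU$ and the spaces $\cE^\circ_o\subset\cE_o$ spanned by the ordered products of the $u^o_\gamma$. We claim that $\cE_o=\cE_o^\circ$.

Let $G$ be the set of generators of $\cU$ and of all $\cE_{o'}$ with $o'\ne o$. The orthogonal complement of $\cE_o^\circ$ lies in $\cH G$. Now $\cE_o$ is orthogonal to $G$. For the generators of $\cU$ this follows from Proposition \ref{U}(3). For the others it follows from their coproducts and Proposition \ref{basis}. Since the coproduct preserves $\cE_o$, we get $\cE_o\perp\cH G$, which proves the claim.

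The structure constants in the orthogonal basis are quotients of pairings by squared norms. These have the stated form by Proposition \ref{gen}(2) and 2.4. Statement (1) is Proposition \ref{U}(2). Statement (3) follows from 2.3, \eqref{pbw}, \eqref{Z0} and \eqref{eig}.
\end{proof}

\section{Hall numbers and the existence of Hall polynomials}

We now translate Theorem \ref{main} into statements about Hall numbers.

\subsection{Hall polynomials for two slopes}
By transport, a sheaf is described by the following data for each slope: an object of each exceptional tube, and a partition at each ordinary closed point. The \emph{type} of a triple $(L,M,N)$ consists of these data for the three sheaves, where in each slope the ordinary points that occur are replaced by labels recording only their degrees. This is the analogue of the decomposition sequences of \cite{DR}.

\begin{theorem}\label{hall}
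Fix a tubular weight type and a type of triples $(L,M,N)$.
\begin{enumerate}
\item The Hall number $F^L_{MN}$ is a finite sum of terms
\[R(v)\sum_{o_1,\dots,o_m}P_1(o_1)\cdots P_m(o_m).\]
Here $R\in\mathscr A$, and the $o_i$ run over distinct orbits of prescribed sizes. Each $P_i(o)$ is a monomial in $c_j(o)^{\pm1}$, $a_o(x,n)$ and $\overline{a_o(x,n)}$, where $x$ is an exceptional or a labelled point. The expression is the same for all $\bfk$, all $\lambda_i$ and all choices of points.
\item Suppose that, for all but at most two slopes, the semistable summands of $L$, $M$ and $N$ are rigid. Then there is a polynomial $\varphi\in\Q[T]$, depending only on the two types, with $F^L_{MN}=\varphi(q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Expand the three sheaves in \eqref{F} by Theorem \ref{main}(3), and calculate the pairing factor by factor.

(2) Let $\mu_1<\mu_2$ be the two slopes. A rigid object of $\cC_\mu$ has no homogeneous summand and omits a simple composition factor in each exceptional tube. So it lies in $\cU_\mu$. Hence each of our sheaves is a universal sum of terms $ua_1a_2$, where $u$ is a basis element of $\cU$ and $a_i$ is a product of elements $Z^\gamma_{n,x}-s^\gamma_n$ of slope $\mu_i$. By Theorem \ref{main}, it remains to calculate pairings $(a_1a_2b_1b_2,d_1d_2)$ of such products.

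Write this as $(\Delta(a_1a_2)\Delta(b_1b_2),d_1\otimes d_2)$. The radical classes of slopes $\mu_1$ and $\mu_2$ are independent, so we may assume that $a_ib_i$ and $d_i$ have the same class. A nonzero term involves two subsheaves whose total class is that of $d_2$. Each has slope at most $\mu_2$, so each is zero or has slope $\mu_2$. By their classes, they are the full summands of slope $\mu_2$. Therefore
\[(a_1a_2b_1b_2,d_1d_2)=(a_1b_1,d_1)(a_2b_2,d_2).\]
This is a polynomial in the numbers
\[(Z_{n,x}-s_n,\,Z_{n,y}-s_n)=\delta_{xy}(Z_{n,x},Z_{n,x})-\kappa_n^{-1},\]
which are universal. So $F^L_{MN}$ is universal. It is an integer for all large prime powers $q$, both squares and non-squares. Hence it is a polynomial in $q$.
\end{proof}

\subsection{Hall numbers involving three slopes}
For an ordinary rational point $y$, let $S_y$ be the simple sheaf at $y$, and let $A_y\in\cC_0$ be its transport. This is a stable bundle of rank $p$. For $\sigma\in\sP^{\Fr}$, put
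\[a_\sigma(x)=a_{\{\sigma\}}(x,1),\qquad N_\sigma=|1-\xi_\sigma|^2=q+O(\sqrt q).\]

\begin{proposition}\label{three}
Let $x_1,\dots,x_m,y,z$ be ordinary rational points, with the $x_i$ distinct. Put $T=\bigoplus_iS_{x_i}$ and $B=\Phi_\infty^mA_z$. Then $\dim\Hom(A_y,B)=mp$, and
\begin{align*}
F^B_{TA_y}&=\big|\{\phi\in\PP\Hom(A_y,B)\mid\det\phi\ne0,\ (\det\phi)(x_i)=0\text{ for all }i\}\big|\\
&=R_m(q)+q^{m(p-1)/2}\sum_{\sigma\in\sP^{\Fr}}\frac{a_\sigma(x_1)\cdots a_\sigma(x_m)\,a_\sigma(y)\,\overline{a_\sigma(z)}}{N_\sigma},
\end{align*}
where $R_m\in\Q(q)$ depends only on $m$ and the weight type.
\end{proposition}

\begin{proof}
The dimension is $\langle(1,0),(1,m)\rangle=mp$, by \eqref{van}. The determinant of $\phi$ is a section of $\co(m\vec c)$, that is, a binary form of degree $m$. The cokernel of $\phi$ is $T$ exactly when this form is nonzero and vanishes at the $x_i$. This gives the first equality.

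By \eqref{F} and Lemma \ref{comm}(1),
\[v^{-mp}(q-1)^{m+1}F^B_{TA_y}=\big(\operatorname{ad}[S_{x_1}]\cdots\operatorname{ad}[S_{x_m}]\,[A_y],\,[B]\big).\]
Each sheaf on the right is some $Z^\gamma_{1,x}$. Substitute \eqref{dict}. The mixed terms vanish, and the term in $\cU$ is universal. By \eqref{hecke}, the term of $\sigma$ is the product of the traces times
\[(v-v^{-1})^{m+2}/c_1(\sigma)=v^{-m}(q-1)^{m+1}/N_\sigma.\]
This gives the formula with a universal $R_m$. The element $s_1$ is a rational combination of sheaves, so $R_m$ is rational for every $q$, by \eqref{F}. Hence it is a function of $v^2$.
\end{proof}

\begin{example}
Take the type $(3,3,3)$ and $m=1$, with a coordinate $\zeta$ for which $(\lambda_1,\lambda_2,\lambda_3)=(0,1,\infty)$. Up to a twist, $A_y$ is a trivial bundle of rank three with three flags. In bases adapted to the flags at $0$ and $\infty$, a map $A_y\to A_z(\vec x_3)$ has the form
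\[\phi(\zeta)=\begin{pmatrix}a_1&b_1&0\\0&a_2&b_2\\\zeta b_3&0&a_3\end{pmatrix}.\]
Compatibility with the flags at $\zeta=1$ defines a plane in $\PP^5$. The Hall number counts the rational points of the plane cubic
\[a_1a_2a_3+x\,b_1b_2b_3=0\]
which are not base points of this pencil.
\end{example}

\subsection{Hall polynomials exist only in domestic type}
The last result is stated so as not to depend on any choice of types.

\begin{theorem}\label{non}
For an arbitrary weighted projective line $\X$ over $\bfk$, the following are equivalent.
\begin{enumerate}
\item $\X$ is domestic.
\item For every family of triples of sheaves parametrized by a $\bfk$-variety, there are finitely many polynomials such that the Hall number of each member over a finite extension $\bfk'$ is the value of one of them at $|\bfk'|$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the domestic case a family meets only finitely many decomposition types, so (2) follows from \cite{DR}. If $\X$ is not domestic, reducing weights gives a tubular line $\X'$ and a full exact embedding $\coh\X'\to\coh\X$, compatible with field extensions \cite{GL2}. It preserves Hall numbers. So it suffices to show that (2) fails when $\X$ is tubular.

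Take the family of Proposition \ref{three} with $m=2$. It is parametrized by the variety $\Omega$ of quadruples $(x_1,x_2,y,z)$ of ordinary points with $x_1\ne x_2$. It is algebraic, because tubular mutations apply to families. Fix $\sigma_0\in\sP^{\Fr}$, work over $\bfk'$, and let $Q=|\bfk'|$ tend to infinity. On $\PP^1(\bfk')^4$ put
\[G_\sigma=a_\sigma(x_1)a_\sigma(x_2)a_\sigma(y)\overline{a_\sigma(z)},\qquad K=\sum_\sigma G_\sigma/N_\sigma.\]

Give each point $x$ the mass $(Q-1)/(Q^{e_x}-1)$. By \eqref{orth}, the $a_\sigma$ are then orthogonal, with squared norms $N_\sigma$. Hence
\[\|K\|^2=\sum_\sigma N_\sigma^2=O(Q^3),\qquad(K,G_{\sigma_0})=N_{\sigma_0}^3.\]
The product of the mass of $x$ and $|a_{\sigma_0}(x)|^2$ is bounded. By orthogonality in the free variables, each hypersurface in the complement of $\Omega$ contributes $O(Q^2)$ to $(K,G_{\sigma_0})$. By the Cauchy--Schwarz inequality, any fixed subvariety of dimension at most two contributes $O(Q^{5/2})$. Therefore
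\begin{equation}\label{big}
\sum_{\Omega(\bfk')}K\,\overline{G_{\sigma_0}}=Q^3+O(Q^{5/2}).
\end{equation}

Suppose that (2) holds. The Hall numbers count points in the fibres of a morphism to $\Omega$. So on each stratum of a suitable smooth stratification, they are Frobenius traces of a virtual $\ell$-adic representation of the fundamental group. Consider the Zariski closure of the image of this group under these representations and the cyclotomic character. By Chebotarev's theorem, on each connected component the trace is one of our polynomials in the character $\Fr\mapsto Q$.

Thus the relevant polynomial is determined by the Frobenius class in a finite Galois covering of the stratum. After enlarging $\bfk$, we may assume that these coverings are geometrically irreducible, so that each class has positive density. By Proposition \ref{three}, $K$ is a rational function of $Q$ on each class. Since $\|K\|^2=O(Q^3)$, this function is $O(1)$ on strata of dimension three. On the open stratum it is $O(Q^{-1/2})$, and therefore $O(Q^{-1})$.

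Up to a scalar of modulus one, $\overline{G_{\sigma_0}}$ is the trace function of a sheaf $\mathcal G$ of weight zero, namely the tensor product of four pullbacks of $\sigma_0$ or its dual. We claim that $\mathcal G$ has no geometric invariants on any finite covering of a stratum of dimension $d\ge3$.

The connected monodromy group of $\sigma_0$ is reductive and contains a regular unipotent element, so it acts irreducibly. Three of the four coordinates are algebraically independent on the stratum. The product of the corresponding three factors is therefore irreducible of rank $p^3$ on the covering. It has no nonzero map to the dual of the fourth factor, which has rank $p$. This proves the claim.

By Deligne's theorem \cite{De}, the sum of $\overline{G_{\sigma_0}}$ over each Frobenius class in such a stratum is $O(Q^{d-1/2})$. So every stratum contributes $O(Q^{5/2})$ to the left side of \eqref{big}, which is a contradiction.
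\end{proof}

\end{document}
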